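\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\TT}{\mathrm{T}\bar{\mathrm{T}}}
\newcommand{\ttb}{\mathrm{tt}}

\title{Induced $2d$ Gravity at Finite Cutoff:\\
\Large An Exact Off-Shell Action for Arbitrary Radial Lapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sheikh-Jabbari and Taghiloo wrote the holographic renormalization group flow of
a 2d CFT, with arbitrary radial lapse, in the form of a Jackiw--Teitelboim (JT)
action. Their dilaton is defined by a radial differential equation containing a
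free function, and their action holds only on shell. We integrate the same flow
in closed form and obtain an off-shell action. It describes the CFT, deformed by
$\TT$ with a position-dependent coupling, together with a local scalar-tensor
theory that has second-order field equations and no free function. Its metric
variation is the exact Brown--York tensor. Its dilaton equation is both the
Hamiltonian constraint on the cutoff and the trace anomaly of the CFT. Locally
the whole system reduces to one scalar coupled to the cutoff metric. We find all
2d Horndeski theories that describe a cutoff in this way, for any bulk
cosmological constant and either signature of the cutoff. They solve the radial
Hamilton--Jacobi equation to all orders in derivatives. With Neumann boundary
conditions their field equations give those of JT gravity exactly.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

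\paragraph{Motivation.}
In holography, radial evolution is renormalization group (RG) flow \cite{dBVV}.
For pure AdS$_3$ gravity the flow is generated by the $\TT$ operator
\cite{SZ,CNST,MMV,KLM}. The ``GR from RG'' proposal \cite{AST,STessay} reads
this flow as inducing gravity on the cutoff surface. Sheikh-Jabbari and Taghiloo
\cite{ST} worked out the two-dimensional case. Keeping the radial lapse $\Phi$
arbitrary, they wrote the change of the renormalized action between infinity and
a cutoff $\Sigma_r$ as a JT term \cite{Jackiw,Teitelboim},
\begin{equation}\label{STansatz}
 \frac{c}{12\pi}\int_{\Sigma_r}\sqrt{-\gamma}\;\Psi\,\big(R[\gamma]-2\Lambda(r)\big)\,.
\end{equation}
Here $\gamma_{ab}$ is the rescaled cutoff metric and $\Lambda(r)$ is a free
function growing like $r^2$. The dilaton $\Psi$ solves a radial differential
equation whose coefficients are built from the bulk solution. Expression
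\eqref{STansatz} gives the value of the action, but it cannot be varied: the
$\Psi$ equation would be $R[\gamma]=2\Lambda(r)$, whereas $R[\gamma]$ stays
finite at large $r$. This leaves open which 2d gravity \emph{theory} the flow
induces.

Several parts of the answer are known. For a uniform cutoff the flow is solved by
the kernel of Freidel \cite{Freidel}, equivalently by a coupling to 2d massive
gravity \cite{Tolley,MSS,CDJK}. On flat space this is the JT description of $\TT$
given in \cite{DGM}. For a non-uniform cutoff, JT and Liouville actions arise for
small fluctuations or near infinity \cite{Geng,DAZ,NSS}. A deformed Liouville
theory was proposed for conformal boundary conditions in \cite{AS}, and a
boundary scalar theory for linearized gravity was found in \cite{ADH}.

The closest recent results are those of Callebaut and Selle \cite{CS1,CS2,CS3}
and of Fujiki et al.\ \cite{Fujiki}. Callebaut and Selle evaluate the bulk action
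up to a fluctuating cutoff and interpret it as deformed matter coupled to dilaton
gravity. They also solve the radial Hamilton--Jacobi equation in a derivative
expansion, for any cosmological constant. This gives the potential and the
curvature coupling in closed form, along with some higher-derivative and nonlocal
terms. Fujiki et al.\ study the exact action for a brane profile in Poincar\'e
AdS$_3$. They point out that this gauge-fixed action misses constraint equations,
and they give a covariant action in the small-gradient approximation. Our aim is
an action that is covariant, exact in derivatives, and valid in any state of the
CFT.

\paragraph{Setting and analysis.}
We work with classical pure 3d gravity, that is, at leading order in large $c$.
As the dilaton we take the value $\rho(x)$ of the Fefferman--Graham (FG) radial
distance on the cutoff. We treat $\rho$, the cutoff metric $h_{ab}$ and the
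ultraviolet (UV) metric $q_{ab}$ as independent fields.

Two ideas are borrowed. One is the kernel of \cite{Freidel,Tolley}, whose
coupling we allow to depend on position, in the spirit of the local RG
\cite{Osborn}. The other is Darboux's use of the metric
$h-\dd\rho\otimes\dd\rho$ in the isometric embedding problem (see \cite{Blocki}).
Izmestiev \cite{Izmestiev} turned it into a variational principle for convex
surfaces in Euclidean $\mathbb R^3$, by evaluating the Einstein--Hilbert action on
warped products built from that metric. His functional is the Euclidean
counterpart of one member of the family in section~\ref{sec:scalar}, and it
suggested our ansatz.

\paragraph{Main Results.}
In units of the AdS radius, the gravitational action induced by the flow is
\begin{equation}\label{Iind}
 \boxed{\;I[h,\rho]=\frac{c}{24\pi}\int\sqrt{-h}\,\Big[\rho R+2(W-1)
 -2\ln\!\Big(\frac{1+W}{2}\Big)\Box\rho\Big],\qquad
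 W=\sqrt{1-(\nabla\rho)^2}\,.\;}
\end{equation}
We establish four statements, which to our knowledge are new.
\begin{enumerate}
\item For any lapse and shift, any UV metric and any state, the action at the
cutoff is the CFT action, plus one $\TT$ term with coupling $e^{-2\rho(x)}$, plus
$I[h,\rho]$. There are no further corrections; see \eqref{closed}.
\item This formula is the on-shell value of an action for $(h,\rho,q)$. Its
metric variation is the Brown--York tensor. Its dilaton variation gives an
identity between the Hamiltonian constraint and the UV trace anomaly; see
\eqref{mainvar} and \eqref{mainid}.
\item Locally the CFT can be eliminated, which leaves a scalar-tensor theory. For
any bulk cosmological constant and either signature of the cutoff, the actions
\eqref{Ik} are the only 2d Horndeski theories, regular at $\dd\rho=0$, whose
scalar equation is the Hamiltonian constraint. The JT action is not among them.
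\item When the cutoff metric is made dynamical, these theories nevertheless give
the JT field equations exactly, with an explicit dilaton and a fixed cosmological
constant; see \eqref{JT}.
\end{enumerate}

\paragraph{Organization of the paper.}
Section~\ref{sec:setup} recalls the flow equation and describes the cutoff as a
graph. Section~\ref{sec:action} introduces the off-shell action and computes its
variation. Section~\ref{sec:flow} integrates the flow and compares the result
with \cite{ST}. Section~\ref{sec:scalar} treats the pure scalar-tensor theories
and section~\ref{sec:JT} their relation to JT gravity. Section~\ref{sec:conc}
discusses the scope of the results. Appendix~\ref{app} proves the identities that
we use.

\section{Geometric setup and the flow equation}\label{sec:setup}

This section fixes conventions and collects the known facts that we need. We set
the AdS radius to one and write $\kappa=8\pi G=12\pi/c$ \cite{BH}. As in
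\cite{ST}, integrals over the cutoff are taken modulo total derivatives, so
corner terms and the Euler term $\int\sqrt{-h}R$ are dropped. We omit $\dd^2x$.

\subsection{Radial foliation}

\paragraph{Notation.}
For a $2\times2$ matrix $M$ we write $\hat M=(\tr M)\,1-M$. This operation is a
linear involution, and
\begin{equation}\label{hat}
 M\hat M=(\det M)\,1\,,\qquad \det(M+M')=\det M+\tr(\hat MM')+\det M'\,.
\end{equation}
Hats, traces and determinants of symmetric tensors refer to the mixed components.
Indices are raised with $h_{ab}$, except on the UV tensors $t_{ab}$ and $P_{ab}$
below, where we use $q_{ab}$. The symbols $\nabla$, $\Box$, $R$ refer to
$h_{ab}$, and $D$ is the covariant derivative of $q_{ab}$.

\paragraph{Metric and constraints.}
The bulk metric is
\begin{equation}\label{ADM}
 \dd s^2=\frac{\Phi^2}{r^2}\dd r^2+h_{ab}(\dd x^a+U^a\dd r)(\dd x^b+U^b\dd r)\,,
\end{equation}
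with $h_{ab}=r^2\gamma_{ab}$ in the notation of \cite{ST}. The extrinsic
curvature of a slice $\Sigma_r$ is defined by
$\partial_rh_{ab}=2r^{-1}\Phi K_{ab}+2\nabla_{(a}U_{b)}$. It obeys the
Hamiltonian and momentum constraints, which are the Gauss and Codazzi equations:
\begin{equation}\label{GC}
 R+2-2\det K=0\,,\qquad \nabla_a\hat K^{ab}=0\,.
\end{equation}

\paragraph{The flow equation.}
Let $\cS_{\rm bdry}[\Sigma_r]$ be the on-shell Einstein--Hilbert action with the
boundary term $\kappa^{-1}\int\sqrt{-h}\,(\tr K-1)$. Its variation defines the
renormalized Brown--York tensor \cite{BY,BK},
\begin{equation}\label{BYvar}
 \delta\cS_{\rm bdry}=\frac1{2\kappa}\int\sqrt{-h}\,(\hat K^{ab}-h^{ab})\,\delta h_{ab}\,.
\end{equation}
Setting $\delta h_{ab}=\partial_rh_{ab}$ and using \eqref{hat} and \eqref{GC}
gives
\begin{equation}\label{flow}
 \frac{\dd}{\dd r}\cS_{\rm bdry}[\Sigma_r]
 =\frac{c}{12\pi r}\int\sqrt{-h}\;\Phi\,\big(R+2-\tr K\big)\,.
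\end{equation}
This is the renormalized flow equation of section~5.1 of \cite{ST}.

\subsection{The cutoff as a graph}\label{sec:graph}

\paragraph{UV data.}
Let $\Gamma[q]$ be a diffeomorphism-invariant functional, which we call the seed.
Define
\begin{equation}\label{Pdef}
 \delta\Gamma=\frac12\int\sqrt{-q}\;t^{ab}\delta q_{ab}\,,\qquad
 P=-\frac\kappa2\,\hat t\,,\qquad
 \ttb=t_{ab}t^{ab}-(\tr t)^2=-\frac{8}{\kappa^2}\det P\,.
\end{equation}
Invariance gives $D_at^{ab}=0$, or equivalently $D_{[a}P_{b]c}=0$. If $\Gamma$ is
the generating functional of a CFT with central charge $c$, then in addition
\begin{equation}\label{anomaly}
 \tr t=\frac{c}{24\pi}R[q]\,,\qquad\text{that is,}\qquad R[q]+4\tr P=0\,.
\end{equation}
The FG expansion terminates in three dimensions \cite{SS}. Near its boundary
every asymptotically locally AdS$_3$ solution has the form
\begin{equation}\label{FG}
 \dd s^2=\dd\varrho^2+g_{ab}(\varrho,y)\,\dd y^a\dd y^b\,,\qquad
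 g(\varrho)=q\,\big(e^{\varrho}+e^{-\varrho}P\big)^2\,,
\end{equation}
with $t_{ab}$ conserved and satisfying \eqref{anomaly}, and every such metric is
a solution.

\paragraph{The dilaton.}
We call a cutoff \emph{admissible} if it is a timelike graph $\varrho=\rho(y)$ in
the region where $e^\varrho+e^{-\varrho}P$ has positive trace and determinant.
The derivatives of $\rho$ need not be small. We write
\begin{equation}\label{defs}
 \rho_a=\nabla_a\rho\,,\quad H_{ab}=\nabla_a\nabla_b\rho\,,\quad Y=\rho^a\rho_a\,,\quad
 W=\sqrt{1-Y}\,,\quad \tilde h_{ab}=h_{ab}-\rho_a\rho_b\,,
\end{equation}
so that $\sqrt{-\tilde h}=W\sqrt{-h}$. On the graph, $\tilde h=g(\rho)$.

Since $\varrho$ has unit gradient, its derivative along the outward unit normal
is $W$. In the coordinates \eqref{ADM} this reads
\begin{equation}\label{eikonal}
 r\,(\partial_r-U^a\partial_a)\rho=\Phi\,W\,,
\end{equation}
which is how the lapse determines the dilaton. The bulk Hessian of $\varrho$ is
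$\frac12\partial_\varrho g$. The restriction of a bulk Hessian to a surface is
the intrinsic Hessian plus $K_{ab}$ times the normal derivative. Therefore
\begin{equation}\label{Kgraph}
 K_{ab}=\frac{b_{ab}-H_{ab}}{W}\,,\qquad
 b=\tfrac12\partial_\varrho g\big|_{\varrho=\rho}=q\,\big(e^{2\rho}-e^{-2\rho}P^2\big)\,.
\end{equation}

\section{The off-shell action and its variation}\label{sec:action}

We now set the bulk aside and regard $h_{ab}$, $\rho$ and $q_{ab}$ as independent
2d fields. The seed is arbitrary in this section, and \eqref{anomaly} is not
assumed unless stated.

\subsection{The action}

\paragraph{The ansatz.}
Keep the definitions \eqref{defs} and put $M=q^{-1}\tilde h$. We work on the open
set of fields where $Y<1$ and $\tr M+2\sqrt{\det M}>0$. There $M$ has a unique
square root with positive trace and determinant,
\begin{equation}
 A=\sqrt{q^{-1}\tilde h}=\frac{M+\sqrt{\det M}}{\big(\tr M+2\sqrt{\det M}\big)^{1/2}}\,.
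\end{equation}
It is self-adjoint with respect to both $q$ and $\tilde h$. With $I$ as in
\eqref{Iind}, we define
\begin{equation}\label{master}
 \boxed{\;\cS[h,\rho,q]=\Gamma[q]-\frac{c}{6\pi}\int\sqrt{-q}\,\det\big(A-e^{\rho}\big)
 +I[h,\rho]\,.\;}
\end{equation}
For constant $\rho$ the last term is topological, and \eqref{master} is the
action of \cite{Freidel,Tolley}. In general, the first two terms describe the
$\TT$-deformed seed on the metric $e^{-2\rho}\tilde h$, with a local coupling
proportional to $e^{-2\rho}$.

\paragraph{The field equations.}
We shall show that the $q$ equation of \eqref{master} is
\begin{equation}\label{qeq}
 A=e^{\rho}+e^{-\rho}P\,,\qquad\text{so that}\qquad
 h=\dd\rho\otimes\dd\rho+q\,\big(e^\rho+e^{-\rho}P\big)^2\,.
\end{equation}
Whenever it holds, the remaining variation is
\begin{equation}\label{mainvar}
 \boxed{\;\delta\cS=\frac1{2\kappa}\int\sqrt{-h}\,
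 \Big[(\hat\cK^{ab}-h^{ab})\,\delta h_{ab}+\cE\,\delta\rho\Big],\qquad
 \cK_{ab}=\frac{b_{ab}-H_{ab}}{W}\,,\;}
\end{equation}
where $b=q\,(e^{2\rho}-e^{-2\rho}P^2)$ and
\begin{equation}\label{mainid}
 \boxed{\;\sqrt{-h}\;\cE=\frac{\sqrt{-h}}{W}\,\big(R+2-2\det\cK\big)
 =\sqrt{-q}\,\Big(R[q]-\frac{24\pi}{c}\tr t\Big)\,.\;}
\end{equation}

\subsection{Derivation}

We expand $\det(A-e^\rho)=\det A-e^\rho\tr A+e^{2\rho}$ and use
$\sqrt{-q}\det A=\sqrt{-\tilde h}=W\sqrt{-h}$. This splits the action as
$2\kappa\,\cS=\cU+I_0-2\int\sqrt{-h}$, where
\begin{align}
 \cU[\tilde h,\rho,q]&=2\kappa\,\Gamma[q]
 +\int\Big[4\sqrt{-q}\,\big(e^\rho\tr A-e^{2\rho}\big)-2\sqrt{-\tilde h}\,\Big],\label{U}\\
 I_0[h,\rho]&=\int\sqrt{-h}\,\Big[\rho R-2\ln\!\Big(\frac{1+W}2\Big)\Box\rho\Big].
\end{align}

\paragraph{Step 1: Variation of $\cU$.}
Varying $A^2=q^{-1}\tilde h$, multiplying by $A^{-1}$ and taking the trace gives
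\begin{equation}
 2\,\delta\tr A=\tr\big(A\,\tilde h^{-1}\delta\tilde h\big)-\tr\big(A\,q^{-1}\delta q\big)\,.
\end{equation}
Define $B=2e^\rho A^{-1}-1$. By \eqref{hat},
\begin{equation}\label{Bids}
 \hat B=\frac{2e^\rho A}{\det A}-1\,,\qquad
 (1-\det B)\det A=2e^\rho\tr A-4e^{2\rho}\,.
\end{equation}
Treating $\tilde h$, $\rho$ and $q$ as independent, we obtain
\begin{equation}\label{dU}
 \delta\cU=2\int\sqrt{-q}\,\tr\!\Big[\big(e^\rho\hat A-e^{2\rho}-\hat P\big)q^{-1}\delta q\Big]
 +\int\sqrt{-\tilde h}\,\Big[\tr\big(\hat B\tilde h^{-1}\delta\tilde h\big)
 +2(1-\det B)\,\delta\rho\Big].
\end{equation}
Only $\cU$ depends on $q$, so the first integral gives \eqref{qeq}. We impose
that equation from now on. Then $BA=e^\rho-e^{-\rho}P$, and hence $\tilde hB=b$.
The invariance of $\cU$ under diffeomorphisms, applied to \eqref{dU}, gives
\begin{equation}\label{divB}
 \tilde\nabla_a\hat B^a{}_b=(1-\det B)\,\rho_b\,,
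\end{equation}
where $\tilde\nabla$ is the covariant derivative of $\tilde h$.

\paragraph{Step 2: The metric variation.}
For any symmetric $N_{ab}$ and any $s$ we have
$\det[\tilde h^{-1}(b+sN)]=W^{-2}\det[h^{-1}(b+sN)]$. The terms of order $s^0$
and $s^1$ are
\begin{equation}\label{convert}
 \det B=W^{-2}\det b\,,\qquad
 \tr\big(\hat B\tilde h^{-1}N\big)=W^{-2}\,\hat b^{ab}N_{ab}\,.
\end{equation}
The variation of $I_0$ is computed in appendix~\ref{app}:
\begin{equation}\label{dI0}
 \delta I_0=\int\sqrt{-h}\,\Big[-\frac{\hat H^{ab}}{W}\,\delta h_{ab}
 +\Big(\frac RW-\frac{2\det H}{W^3}\Big)\delta\rho\Big].
\end{equation}
Now insert $\delta\tilde h_{ab}=\delta h_{ab}-2\rho_{(a}\partial_{b)}\delta\rho$
in \eqref{dU}. By \eqref{convert}, the coefficient of $\sqrt{-h}\,\delta h_{ab}$
in $\delta(\cU+I_0)$ is $(\hat b^{ab}-\hat H^{ab})/W$. This proves
\eqref{mainvar}. After an integration by parts, the coefficient of
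$\sqrt{-h}\,\delta\rho$ is
\begin{equation}\label{Eraw}
 \cE=\frac RW-\frac{2\det H}{W^3}+2W\big(\tilde\nabla\!\cdot v+1-\det B\big)\,,\qquad
 v_a=\rho_b\hat B^b{}_a\,,
\end{equation}
where $\tilde\nabla\!\cdot v=(\tilde h^{-1})^{ab}\tilde\nabla_av_b$. We evaluate
\eqref{Eraw} in two ways.

\paragraph{Step 3: The dilaton equation in cutoff variables.}
Equations \eqref{divB}, \eqref{convert} and \eqref{disformal} give
\begin{equation}
 \tilde\nabla\!\cdot v=(1-\det B)\,\frac{Y}{W^2}+\frac{\hat b^{ab}H_{ab}}{W^4}\,.
\end{equation}
We substitute this in \eqref{Eraw} and use $Y+W^2=1$:
\begin{equation}
 \cE=\frac1W\Big[R+2-\frac{2}{W^2}\big(\det b-\hat b^{ab}H_{ab}+\det H\big)\Big].
\end{equation}
By \eqref{hat} the inner bracket is $\det(b-H)=W^2\det\cK$. This proves the first
equality in \eqref{mainid}.

\paragraph{Step 4: The dilaton equation in UV variables.}
By \eqref{Darboux}, the first two terms of \eqref{Eraw} add up to $W\tilde R$,
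where $\tilde R$ is the curvature of $\tilde h$. Equation \eqref{Rq} of the
appendix states that
$\sqrt{-\tilde h}\,(\tilde R+2\tilde\nabla\!\cdot v)=\sqrt{-q}\,R[q]$. Finally,
\eqref{Bids} and \eqref{qeq} give $(1-\det B)\det A=2\tr P$. Hence
\begin{equation}
 \sqrt{-h}\;\cE=\sqrt{-q}\,\big(R[q]+4\tr P\big)\,.
\end{equation}
Since $4\tr P=-2\kappa\tr t$, this is the second equality in \eqref{mainid}, and
the derivation is complete.

\subsection{Local RG invariance}\label{sec:invariance}

Let the seed be a CFT with central charge $c$. By \eqref{anomaly} and
\eqref{mainid}, the $q$ equation alone implies $\cE=0$. Diffeomorphism invariance
of \eqref{master} then gives $\nabla_a\hat\cK^{ab}=0$. Thus both constraints
\eqref{GC} follow within the 2d theory.

It also follows that, along any smooth family of solutions $q[h,\rho]$ of
\eqref{qeq}, the action does not depend on $\rho$. One may change the $\TT$
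coupling locally, at fixed $h_{ab}$, and the change in $I$ cancels the change in
the matter sector. This is the sense in which $I$ is induced: it is the
finite-cutoff Wess--Zumino action for the Weyl anomaly. The cancellation fixes
$\delta I/\delta\rho$, and so it determines $I$ up to a functional of $h$ alone.

\section{Integrating the flow equation for arbitrary lapse}\label{sec:flow}

We return to the bulk and show that \eqref{master} solves \eqref{flow}. We then
expand the solution near the boundary.

\subsection{The closed form}

\paragraph{Exact integration.}
Take any solution \eqref{FG} and any foliation by admissible cutoffs with
$\rho=\ln r+\cO(r^{-2})$ at large $r$, as implied by the fall-offs of \cite{ST}.
Label the points of each slice by $y^a$, so that $q$ and $P$ do not depend on
$r$. This relabeling changes the shift but not the lapse.

By section~\ref{sec:graph}, each slice satisfies \eqref{qeq} and has $\cK=K$. By
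\eqref{mainid} it also has $\cE=0$. Equation \eqref{mainvar} therefore gives
\begin{equation}
 \frac{\dd\cS}{\dd r}=\frac1{\kappa}\int\sqrt{-h}\,(\hat K^{ab}-h^{ab})
 \Big(\frac\Phi rK_{ab}+\nabla_aU_b\Big)
 =\frac{c}{12\pi r}\int\sqrt{-h}\;\Phi\,\big(R+2-\tr K\big)\,,
\end{equation}
which is \eqref{flow}. On \eqref{qeq} we have
$\det(A-e^\rho)=e^{-2\rho}\det P$. As $r\to\infty$ this term vanishes, and so
does $I$ up to the Euler term. Thus $\cS\to\Gamma[q]=\cS_{\rm bdry}[\Sigma]$, the
action at the conformal boundary $\Sigma$. The functions $\cS$ and
$\cS_{\rm bdry}[\Sigma_r]$ have the same derivative and the same limit, so they
are equal. Using \eqref{Pdef},
\begin{equation}\label{closed}
 \boxed{\;\cS_{\rm bdry}[\Sigma_r]=\cS_{\rm bdry}[\Sigma]
 +\frac{3\pi}{c}\int\sqrt{-q}\;e^{-2\rho}\,\ttb+I[h,\rho]\,.\;}
\end{equation}
For constant $\rho$ this is the known annular action \cite{CDJK}.

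\paragraph{Comparison with the JT ansatz.}
Formula \eqref{closed} contains no radial integral and no free function. The
lapse enters only through the position of the cutoff itself. The formula also
explains why $\Lambda(r)$ is free in \eqref{STansatz}. Dividing the integrand of
the last two terms by $\frac{c}{12\pi}\sqrt{-\gamma}\,(R[\gamma]-2\Lambda(r))$
produces a $\Psi$ for which \eqref{STansatz} holds, for any $\Lambda(r)$ that
keeps the denominator nonzero.

\paragraph{Other boundary conditions.}
The remaining actions in \cite{ST} differ from \eqref{closed} by boundary terms
that are now explicit. For the renormalized family with parameter $w$ one adds
$\kappa^{-1}(1-w)\int\sqrt{-h}\,(2-\tr\cK)$. For the unrenormalized family one
further adds $\kappa^{-1}(2w-1)\int\sqrt{-h}$.

\subsection{A consistency check: The asymptotic expansion}

Following \cite{ST}, take $U^a=0$ and $\Phi=1+\Phi_1/r^2+\Phi_2/r^4+\cdots$. Then
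$Y=\cO(r^{-6})$, and \eqref{eikonal} gives
\begin{equation}
 \rho=\ln r+\sigma\,,\qquad \sigma=-\frac{\Phi_1}{2r^2}-\frac{\Phi_2}{4r^4}+\cO(r^{-6})\,.
\end{equation}
Orthogonality of $\dd\varrho$ and $\dd y^a$ gives $y^a=x^a+\cO(r^{-4})$, so the
same expansion holds in the coordinates $y^a$. By \eqref{Darboux} and \eqref{Rq},
$\sqrt{-h}R=\sqrt{-q}\,(R[q]-2D^2\sigma)+\cO(r^{-4})$. We also have
$2\sqrt{-h}\,(W-1)=-\sqrt{-q}\,(D\sigma)^2+\cO(r^{-6})$, and the logarithmic term
is $\cO(r^{-8})$. Therefore
$I=\frac{c}{24\pi}\int\sqrt{-q}\,[\sigma R[q]+(D\sigma)^2]+\cO(r^{-6})$, and
\begin{equation}\label{expansion}
\begin{split}
 \cS_{\rm bdry}[\Sigma_r]-\cS_{\rm bdry}[\Sigma]=\int\sqrt{-q}\,\bigg\{
 &\frac1{r^2}\Big[\frac{3\pi}{c}\,\ttb-\frac{c}{48\pi}\Phi_1R[q]\Big]\\
 +\,&\frac1{r^4}\Big[\frac{3\pi}{c}\,\Phi_1\ttb
 +\frac{c}{96\pi}\big((D\Phi_1)^2-\Phi_2R[q]\big)\Big]\bigg\}+\cO(r^{-6})\,.
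\end{split}
\end{equation}
The first line agrees with section~5.2 of \cite{ST}, including both coefficients.
The second line shows that the JT-like coupling $\Phi_1R[q]$ acquires a kinetic
term at the next order.

\section{Beyond AdS: The pure scalar-tensor theories}\label{sec:scalar}

The action \eqref{master} contains a nonlocal seed. In this section we remove it
and obtain a local theory of $h_{ab}$ and $\rho$ alone. This form of the result
holds for every bulk cosmological constant.

\subsection{Eliminating the UV metric}

\paragraph{A vacuum-energy seed.}
Take $\Gamma=-\frac{2p}{\kappa}\int\sqrt{-q}$ with $p$ constant, so that
$P=p\cdot1$. Equation \eqref{qeq} becomes algebraic and gives $q=\tilde h/a^2$,
with $a=e^\rho+pe^{-\rho}$. Substituting in \eqref{U}, we find
\begin{equation}
 \cU=\int\sqrt{-q}\,\big(-4p+8ae^\rho-4e^{2\rho}-2a^2\big)
 =2\int\sqrt{-q}\;aa'=2\int\sqrt{-h}\;\frac{a'}{a}\,W\,.
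\end{equation}
The only change in \eqref{Iind} is that the term $2W$ is multiplied by $k=a'/a$.
This function obeys $k'+k^2=1$.

\paragraph{The general family.}
Let the bulk have cosmological constant $\Lambda_3$. Let $\varepsilon=+1$ for a
timelike cutoff and $\varepsilon=-1$ for a spacelike one. Without the area
counterterm, the variation of the on-shell action and the Hamiltonian constraint
are
\begin{equation}\label{generalHJ}
 \delta S=\frac{\varepsilon}{2\kappa}\int\sqrt{|h|}\;\hat K^{ab}\delta h_{ab}\,,\qquad
 R-2\Lambda_3-2\varepsilon\det K=0\,.
\end{equation}
Together they form the radial Hamilton--Jacobi equation, called the trace flow in
\cite{CS2,CS3}. From now on $W=\sqrt{1-\varepsilon Y}$. We define
\begin{equation}\label{Ik}
 \boxed{\;I_k=\frac1{2\kappa}\int\sqrt{|h|}\,\Big[\rho R+2\varepsilon\,k(\rho)\,W
 -2\ln\!\Big(\frac{1+W}{2}\Big)\Box\rho\Big],\qquad
 k'+k^2=-\varepsilon\Lambda_3\,.\;}
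\end{equation}
Up to shifts of $\rho$, the solutions for $\varepsilon\Lambda_3=-1$ are $k=\pm1$,
$\tanh\rho$ and $\coth\rho$. For $\Lambda_3=0$ they are $k=0$ and $1/\rho$, the
latter being the analogue of the case treated in \cite{Izmestiev}. For
$\varepsilon\Lambda_3=1$ the solution is $k=\cot\rho$.

\subsection{Field equations and uniqueness}

\paragraph{Statement.}
Consider the Lagrangians
\begin{equation}\label{Horndeski}
 L=F(\phi)R+G_2(\phi,Y)+G_3(\phi,Y)\,\Box\phi\,,\qquad Y=(\nabla\phi)^2\,,
\end{equation}
with coefficients smooth for $Y$ in an interval containing $0$. The 2d Horndeski
theories can be written in this form \cite{TK}; smoothness at $Y=0$ is our
regularity assumption. Write
$\delta\int\sqrt{|h|}L=\int\sqrt{|h|}\,(E^{ab}\delta h_{ab}+E_0\,\delta\phi)$. In
view of \eqref{generalHJ}, we say that the scalar equation \emph{is the
Hamiltonian constraint} if, for all fields,
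\begin{equation}\label{requirement}
 E_0=f(\phi,Y)\,\big(R-2\Lambda_3-2\varepsilon\det E\big)
\end{equation}
with $f$ nowhere zero. We claim that this holds if and only if $L$ is the bracket
in \eqref{Ik}, up to a redefinition $\rho=\rho(\phi)$ and a total derivative. In
that case
\begin{equation}\label{dIk}
\begin{split}
 \delta I_k&=\frac1{2\kappa}\int\sqrt{|h|}\,\Big[\varepsilon\,\hat\cK^{ab}\delta h_{ab}
 +\frac{R-2\Lambda_3-2\varepsilon\det\cK}{W}\,\delta\rho\Big],\\
 \cK_{ab}&=\frac{k\,(h_{ab}-\varepsilon\rho_a\rho_b)-\varepsilon H_{ab}}{W}\,.
\end{split}
\end{equation}

\paragraph{Proof.}
Let $H_{ab}=\nabla_a\nabla_b\phi$ and $H_{\phi\phi}=\phi^a\phi^bH_{ab}$.
Appendix~\ref{app} gives
$E^{ab}=-\beta\hat H^{ab}+\eta\,h^{ab}+\zeta\,\phi^a\phi^b$, with the functions
$\beta,\eta,\zeta$ of \eqref{bez}. By \eqref{hat},
\begin{equation}
 \det E=\beta^2\det H-\beta\,(\eta\,\Box\phi+\zeta H_{\phi\phi})+\eta\,(\eta+Y\zeta)\,.
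\end{equation}
At a point where $\dd\phi\neq0$, the values of $R$ and $H_{ab}$ can be chosen
freely. The five quantities $R$, $\det H$, $H_{\phi\phi}$, $\Box\phi$ and $1$ are
then linearly independent. Comparing their coefficients with those in \eqref{E0},
we see that \eqref{requirement} is equivalent to $f=\beta$ together with
\begin{equation}\label{four}
\begin{gathered}
 2\beta_Y=\varepsilon\beta^3\,,\qquad 2\zeta_Y=\varepsilon\beta^2\zeta\,,\qquad
 \zeta-\beta_\phi=\varepsilon\beta^2\eta\,,\\
 (\eta+Y\zeta)_\phi=-\beta\,\big[\Lambda_3+\varepsilon\eta\,(\eta+Y\zeta)\big]\,.
\end{gathered}
\end{equation}
Since $F'=\beta(\phi,0)\ne0$, we may use $\rho=F(\phi)$ as the field. This
preserves the forms \eqref{Horndeski} and \eqref{requirement}, and it sets
$\beta(\rho,0)=1$. The first three equations then give, in turn,
\begin{equation}\label{bezsol}
 \beta=\frac1W\,,\qquad \zeta=\frac{k(\rho)}{W}\,,\qquad \eta=\varepsilon\,k(\rho)\,W\,,
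\end{equation}
for some function $k$. Thus $\eta+Y\zeta=\varepsilon k/W$, and the fourth
equation becomes $k'+k^2=-\varepsilon\Lambda_3$. Solving \eqref{bez} for the
Lagrangian gives
\begin{equation}
 G_3=-2\ln\frac{1+W}{2}+u(\rho)\,,\qquad G_2=2\varepsilon kW+u'(\rho)\,Y\,.
\end{equation}
The arbitrary function $u$ contributes only the total derivative
$\nabla_a(u\rho^a)$. Conversely, this Lagrangian gives \eqref{bezsol} and hence
\eqref{four}. Finally, \eqref{bezsol} says that $E^{ab}=\varepsilon\hat\cK^{ab}$,
which proves \eqref{dIk}.

The JT and Liouville Lagrangians have $\beta_Y=0$, so they violate the first
equation in \eqref{four}. They arise as approximations. For instance, in AdS$_3$
with $k=\tanh\rho$, the bracket in \eqref{Ik} is $\rho\,(R+2)$ up to terms cubic
in $\rho$.

\paragraph{Every cutoff is described locally.}
Suppose that $\rho$ solves its field equation on a given metric $h$. By
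\eqref{dIk}, $\cK$ obeys the Gauss equation, and by \eqref{Noether} it obeys the
Codazzi equation. By the fundamental theorem of surface theory, $(h,\cK)$ are the
induced metric and extrinsic curvature of a local embedding in the spacetime of
constant curvature $\Lambda_3$.

For the converse, write $k=a'/a$ with $a>0$, so that
$a''=-\varepsilon\Lambda_3a$. Let $\bar q$ be a 2d metric whose Gaussian
curvature is the constant $\Lambda_3a^2+\varepsilon a'^2$. Then
$\varepsilon\,\dd\varrho^2+a(\varrho)^2\bar q$ has constant curvature
$\Lambda_3$. Local isometries between spaces of the same constant curvature can
match any two orthonormal frames. Near any point of any non-null surface in a
vacuum solution, we can therefore bring the metric to this form, with
$\partial_\varrho$ equal to the unit normal at that point. The surface is locally
a graph, and the argument for \eqref{Kgraph} gives $K=\cK$. The Gauss equation
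then says that its height $\rho$ solves the field equation.

In particular, along any smooth family of solutions $\rho[h]$, the functional
$I_k[h,\rho[h]]$ satisfies \eqref{generalHJ} exactly. Its higher-derivative and
nonlocal terms all come from eliminating one scalar.

\subsection{Consistency checks}

\paragraph{Constant curvature.}
For constant $\rho$ the field equation is $k^2=\varepsilon(R/2-\Lambda_3)$, and
the Lagrangian is $\rho R+2\varepsilon k$. Writing the cutoff metric as
$e^{\varphi}\bar q$ with $e^\varphi=a^2$, we have $\dd(2\rho)/\dd\varphi=1/k$.
These are the potential and the curvature coupling in eqs.~(2.19), (2.22) and
(2.23) of \cite{CS3}, whose functions $F$ and $D$ are our $k$ and $2\rho$.

\paragraph{Derivative expansion.}
In the remaining checks $\varepsilon=1$, $\Lambda_3=-1$ and $k=1$, so that
$I_k=I+\kappa^{-1}\int\sqrt{-h}$. Expanding \eqref{Iind},
\begin{equation}
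 I=\frac{c}{24\pi}\int\sqrt{-h}\,\Big[\rho R-Y+\tfrac12Y\,\Box\rho-\tfrac14Y^2
 +\cO(\partial^6)\Big].
\end{equation}
The first two terms are the local form of the Polyakov action \cite{Polyakov}.
For $h=e^\varphi(-\dd t^2+\dd x^2)$ they are extremized by $\rho=\varphi/2$.
Corrections to this solution affect the action only at six derivatives, so the
four-derivative term is
\begin{equation}
 -\frac{c}{48\pi}\int\frac{e^{-\varphi}}{32}\,
 \Big[(\partial\varphi)^4-4(\partial\varphi)^2\,\partial^2\varphi\Big].
\end{equation}
This agrees with eq.~(2.31) of \cite{CS3} for a flat reference metric.

\paragraph{A moving cutoff.}
Take the profile $z(t)$ in Poincar\'e coordinates and put $\dot z=\tanh\theta$.
Then $\rho=-\ln z$ and $h=-\dd s^2+e^{2\rho}\dd x^2$, with
$\dd s=\dd t/(z\cosh\theta)$, $\dd\rho/\dd s=-\sinh\theta$ and $W=\cosh\theta$.
After integrations by parts, the three terms of \eqref{Ik} become $2e^\rho\dd s$
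times $-\sinh^2\theta$, $\cosh\theta$ and $(\sinh\theta-\theta)\sinh\theta$.
Their sum gives
\begin{equation}
 I_k=\frac1\kappa\int\dd t\,\dd x\;\frac{1-\dot z\operatorname{artanh}\dot z}{z^2}\,.
\end{equation}
This is the gravitational part of eq.~(2.31) of \cite{Fujiki} (see also
\cite{Chandra}). It tests the logarithm to all orders in $\dot z$.

\paragraph{Rotating black holes.}
On the cylinder $h=-\dd t^2+\dd x^2$ with $x\sim x+2\pi r_c$, take
$\rho=\alpha x+\bar\alpha t$. Then $\det\cK=1$, so this is a solution. The field
$\rho$ winds, but the field equations involve only $\dd\rho$. The energy and
momentum densities $\mathsf e$ and $\mathsf j$ obtained from $I$ satisfy
$1-\kappa\mathsf e=(1-\alpha^2)/W$ and
$\kappa|\mathsf j|=|\alpha\bar\alpha|/W$, with $W^2=1-\alpha^2+\bar\alpha^2$.
Eliminating $\bar\alpha$,
\begin{equation}
 (1-\kappa\mathsf e)^2=(1-\alpha^2)\Big(1-\frac{\kappa^2\mathsf j^2}{\alpha^2}\Big).
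\end{equation}
With $\alpha=r_+/r_c$ and $\kappa\mathsf j=r_+r_-/r_c^2$, this is the quasilocal
energy of the BTZ black hole with horizon radii $r_\pm$ \cite{BCM,MMV}.

\section{Exact JT equations from Neumann boundary conditions}\label{sec:JT}

So far $h_{ab}$ has been a source. We now make it dynamical, as in
\cite{CM,ST,CS1}, and show how JT gravity appears.

\paragraph{The Neumann problem.}
Add a tension term $-\varepsilon\tau\kappa^{-1}\int\sqrt{|h|}$ to $I_k$, and vary
both fields. By \eqref{dIk} the equations are
\begin{equation}\label{Neumann}
 \cK_{ab}=\tau h_{ab}\,,\qquad R=2\Lambda\,,\qquad
 \Lambda:=\Lambda_3+\varepsilon\tau^2\,.
\end{equation}
If matter is coupled to $h_{ab}$, the metric equation becomes the full junction
condition. It thus includes the constraints that are lost in a gauge-fixed action
\cite{Fujiki}. Below we take the case without matter.

\paragraph{Linearizing variables.}
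Write $k=a'/a$ as before, and define $X=\int a\,\dd\rho$ and $Z=aW$. Since
$\nabla_a\nabla_bX=aH_{ab}+a'\rho_a\rho_b$, we have the off-shell identities
\begin{equation}\label{XZ}
 Z\,\cK_{ab}=a'h_{ab}-\varepsilon\nabla_a\nabla_bX\,,\qquad
 Z^2=a^2-\varepsilon(\nabla X)^2\,,\qquad \nabla_aZ=\cK_{ab}\nabla^bX\,.
\end{equation}
The third follows by differentiating the second and using the first.

Now impose \eqref{Neumann} and set $\Psi=a'-\tau Z$. The first identity gives
$\nabla_a\nabla_bX=\varepsilon\Psi h_{ab}$, and the third gives
$\dd Z=\tau\,\dd X$. Also $\dd a'=-\varepsilon\Lambda_3\,\dd X$. Hence
$\dd\Psi=-\varepsilon\Lambda\,\dd X$, and
\begin{equation}\label{JT}
 \boxed{\;R=2\Lambda\,,\qquad \nabla_a\nabla_b\Psi+\Lambda\Psi\,h_{ab}=0\,,\qquad
 \Psi=a'(\rho)-\tau\,a(\rho)\,W\,.\;}
\end{equation}
These are the field equations of $\int\sqrt{|h|}\,\Psi(R-2\Lambda)$. No expansion
has been made. If $\Lambda=0$, then $\Psi$ is a constant and $X$ plays the role
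of the dilaton: it solves the equations of the flat JT Lagrangian
$XR+2\varepsilon\Psi$. This case includes the renormalized AdS action, for which
$\tau=1$. The unrenormalized AdS action has $\tau=0$ and $\Lambda=-1$.

\paragraph{The converse.}
Let $\Lambda\ne0$, and choose the member of \eqref{Ik} with $k(0)=\tau$. We show
that every JT solution $(h,\psi)$, restricted to a relatively compact connected
domain, arises in this way after a constant rescaling of $\psi$.

Normalize $a(0)=1$ and $X(0)=0$, and put $\mu=-\varepsilon\Lambda$. As functions
of $X$,
\begin{equation}
 a'=\tau+(\mu+\tau^2)X\,,\qquad a^2=1+2\tau X+(\mu+\tau^2)X^2\,.
\end{equation}
The JT equations imply that $m=(\nabla\psi)^2+\Lambda\psi^2$ is constant. For
small $s\neq0$, let $\nu=\cO(s^2)$ be the small root of
$2\nu+(1+\tau^2/\mu)\nu^2=-\varepsilon s^2m$. Define $\rho$ by
\begin{equation}
 X(\rho)=s\psi+\frac{\tau\nu}{\mu}\,,
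\end{equation}
which is possible because the right side is uniformly small. Direct substitution
gives $a^2-\varepsilon(\nabla X)^2=(1+\nu+\tau X)^2$. Thus $Z=1+\nu+\tau X>0$ and
$a'-\tau Z=\mu s\psi$. Since $\varepsilon\nabla_a\nabla_bX=\mu s\psi\,h_{ab}$,
the first identity in \eqref{XZ} gives $\cK_{ab}=\tau h_{ab}$. So $(h,\rho)$
solves \eqref{Neumann} exactly, with $\Psi=\mu s\psi$.

\section{Discussion and outlook}\label{sec:conc}

We have integrated the holographic RG flow of a 2d CFT for arbitrary lapse and
identified the induced gravity theory, \eqref{Iind}, off shell.

\paragraph{The role of the dilaton.}
Ref.~\cite{ST} interprets the induced gravity as the fluctuation of the cutoff
relative to the FG foliation. Our results make this precise. In the presence of
the CFT, $\rho$ is a compensator that adds no degree of freedom
(section~\ref{sec:invariance}). Changing it moves terms between the matter and
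gravity sectors. Locally one can use this freedom to make the UV stress tensor
pure trace. The scalar then carries the whole Brown--York tensor, as in
section~\ref{sec:scalar}.

\paragraph{The role of JT gravity.}
The JT action is not the exact cutoff action, because its dilaton equation is not
the Hamiltonian constraint. The JT field equations, however, are exact once the
cutoff metric is dynamical. Their cosmological constant is
$\Lambda_3+\varepsilon\tau^2$, with no freedom left.

\paragraph{Limitations.}
Our statements are classical and ignore corner terms. Formula \eqref{closed}
holds for any boundary topology, but only for admissible cutoffs. The reduction
to a single scalar is local, since holonomies can make $\rho$ multivalued or
obstruct it. The relation to JT gravity is a map between solutions and not an
equality of actions. We do not claim that the field equations can be solved for
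every prescribed $h_{ab}$; that is the isometric embedding problem.

\paragraph{Open questions.}
For constant $\rho$, the functional integral of the kernel over the UV frame
formally solves the Wheeler--DeWitt equation \cite{Freidel}. It would be
interesting to know whether some measure keeps this integral independent of a
non-constant $\rho$ at finite $c$. A second problem is to find the corner terms
of \eqref{Ik}, which are needed to compare its symplectic structure with that of
JT gravity.

\appendix
\section{Useful relations}\label{app}

\paragraph{Variation of scalar-tensor actions.}
Consider \eqref{Horndeski}, with $\phi_a=\nabla_a\phi$ and
$H_{ab}=\nabla_a\nabla_b\phi$. Its three terms contribute to $E^{ab}$ as follows:
\begin{equation}
\begin{aligned}
 FR:&\quad \nabla^a\nabla^bF-h^{ab}\Box F=-F'\hat H^{ab}+F''(\phi^a\phi^b-Yh^{ab})\,,\\
 G_2:&\quad \tfrac12G_2h^{ab}-G_{2Y}\phi^a\phi^b\,,\\
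 G_3\Box\phi:&\quad \phi^{(a}\nabla^{b)}G_3-\tfrac12h^{ab}\phi^c\nabla_cG_3
 -G_{3Y}\,\Box\phi\;\phi^a\phi^b\,.
\end{aligned}
\end{equation}
Polarizing \eqref{hat} gives $M\hat M'+M'\hat M=\tr(\hat MM')\,1$. For $M=H$ and
$M'=\dd\phi\otimes\dd\phi$ this reads
\begin{equation}
 2\phi^{(a}H^{b)c}\phi_c-h^{ab}H_{\phi\phi}-\Box\phi\;\phi^a\phi^b=-Y\hat H^{ab}\,.
\end{equation}
The third contribution is therefore
$G_{3\phi}(\phi^a\phi^b-\frac12Yh^{ab})-YG_{3Y}\hat H^{ab}$. In total
$E^{ab}=-\beta\hat H^{ab}+\eta h^{ab}+\zeta\phi^a\phi^b$, with
\begin{equation}\label{bez}
 \beta=F'+YG_{3Y}\,,\qquad \eta=\tfrac12G_2-Y\big(F''+\tfrac12G_{3\phi}\big)\,,\qquad
 \zeta=F''+G_{3\phi}-G_{2Y}\,.
\end{equation}
These functions satisfy $\beta_\phi+2\eta_Y+\zeta=0$. Diffeomorphism invariance
gives
\begin{equation}\label{Noether}
 E_0\,\phi^b=2\nabla_aE^{ab}\,.
\end{equation}
To compute the divergence we use $\nabla_a\hat H^{ab}=-\frac12R\,\phi^b$ and
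$\hat H^{ab}\nabla_aY=2\det H\,\phi^b$. The terms proportional to $H^{ab}\phi_a$
have coefficient $\beta_\phi+2\eta_Y+\zeta$ and cancel. What remains is
\begin{equation}\label{E0}
 E_0=\beta R-4\beta_Y\det H+4\zeta_YH_{\phi\phi}+2(\zeta-\beta_\phi)\,\Box\phi
 +2(\eta+Y\zeta)_\phi\,.
\end{equation}
This holds where $\dd\phi\ne0$. Both sides are continuous functions of the fields
and their derivatives, so it holds everywhere.

For $I_0$ we have $F=\rho$, $G_2=0$ and $G_3=-2\ln\frac{1+W}2$, so that
$YG_{3Y}=(1-W)/W$. Hence $\beta=1/W$ and $\eta=\zeta=0$, which gives \eqref{dI0}.

\paragraph{Geometry of $\tilde h=h-\dd\rho\otimes\dd\rho$.}
The inverse metric is $h^{ab}+\rho^a\rho^b/W^2$. The Christoffel symbols differ
from those of $h$ by $-\rho^cH_{ab}/W^2$. Therefore
\begin{equation}\label{disformal}
 (\tilde h^{-1})^{ab}\rho_a\rho_b=\frac{Y}{W^2}\,,\qquad
 \tilde\nabla_a\tilde\nabla_b\rho=\frac{H_{ab}}{W^2}\,.
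\end{equation}
The metric $\tilde h$ is induced on the graph $\xi=\rho(x)$ in the product metric
$h-\dd\xi^2$. This graph has a timelike normal and second fundamental form
$\pm H_{ab}/W$. The ambient sectional curvature along it is $R/(2W^2)$. The Gauss
equation then gives the classical formula (cf.\ \cite{Blocki})
\begin{equation}\label{Darboux}
 \tilde R=\frac{R}{W^2}-\frac{2\det H}{W^4}\,.
\end{equation}

\paragraph{Curvature of the UV metric.}
Assume \eqref{qeq}. Let $\theta^i$ be an orthonormal coframe of $q$, with spin
connection $\omega^{ij}$ and covariant exterior derivative $D$. Then
$\tilde\theta^i=A^i{}_j\theta^j$ is an orthonormal coframe of $\tilde h$. The
matrix $B$ has the same components in both frames, because it commutes with $A$.
Conservation of $t^{ab}$ says that $D(P^i{}_j\theta^j)=0$, so
\begin{equation}
 D\tilde\theta^i=\dd\rho\wedge\big(e^\rho-e^{-\rho}P\big)^i{}_j\,\theta^j
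 =\dd\rho\wedge B^i{}_j\tilde\theta^j=v\wedge\tilde\theta^i\,.
\end{equation}
The last step is an identity for $2\times2$ matrices, with
$v_a=\rho_b\hat B^b{}_a$. The torsion-free connection of $\tilde\theta^i$ is thus
$\tilde\omega^{ij}=\omega^{ij}+\tilde\theta^iv^j-\tilde\theta^jv^i$, where
$v=v_i\tilde\theta^i$. In two dimensions
$\dd\omega^{ij}=\frac12R[q]\,\theta^i\wedge\theta^j$, and likewise for
$\tilde\omega^{ij}$. Moreover
$\dd(\tilde\theta^iv^j-\tilde\theta^jv^i)
=-(\tilde\nabla\!\cdot v)\,\tilde\theta^i\wedge\tilde\theta^j$. It follows that
\begin{equation}\label{Rq}
 \sqrt{-q}\;R[q]=\sqrt{-\tilde h}\,\big(\tilde R+2\tilde\nabla\!\cdot v\big)\,.
\end{equation}

\begin{thebibliography}{99}\small

\bibitem{dBVV} J.~de Boer, E.~Verlinde and H.~Verlinde, ``On the holographic
renormalization group,'' hep-th/9912012.

\bibitem{SZ} F.~A.~Smirnov and A.~B.~Zamolodchikov, ``On space of integrable
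quantum field theories,'' arXiv:1608.05499.

\bibitem{CNST} A.~Cavagli\`a, S.~Negro, I.~M.~Sz\'ecs\'enyi and R.~Tateo,
``$T\bar T$-deformed 2D quantum field theories,'' arXiv:1608.05534.

\bibitem{MMV} L.~McGough, M.~Mezei and H.~Verlinde, ``Moving the CFT into the
bulk with $T\bar T$,'' arXiv:1611.03470.

\bibitem{KLM} P.~Kraus, J.~Liu and D.~Marolf, ``Cutoff AdS$_3$ versus the
$T\bar T$ deformation,'' arXiv:1801.02714.

\bibitem{AST} H.~Adami, M.~M.~Sheikh-Jabbari and V.~Taghiloo, ``Gravity is
induced by renormalization group flow,'' arXiv:2508.09633.

\bibitem{STessay} M.~M.~Sheikh-Jabbari and V.~Taghiloo, ``GR from RG: Gravity is
induced from renormalization group flow in the infrared,'' arXiv:2602.11806.

\bibitem{ST} M.~M.~Sheikh-Jabbari and V.~Taghiloo, ``GR from RG, $2d$ example:
JT-gravity induced from renormalization group flow,'' arXiv:2605.28753.

\bibitem{Jackiw} R.~Jackiw, ``Lower dimensional gravity,'' Nucl.\ Phys.\ B
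\textbf{252} (1985) 343.

\bibitem{Teitelboim} C.~Teitelboim, ``Gravitation and Hamiltonian structure in
two spacetime dimensions,'' Phys.\ Lett.\ B \textbf{126} (1983) 41.

\bibitem{Freidel} L.~Freidel, ``Reconstructing AdS/CFT,'' arXiv:0804.0632.

\bibitem{Tolley} A.~J.~Tolley, ``$T\bar T$ deformations, massive gravity and
non-critical strings,'' arXiv:1911.06142.

\bibitem{MSS} E.~A.~Mazenc, V.~Shyam and R.~M.~Soni, ``A $T\bar T$ deformation
for curved spacetimes from 3d gravity,'' arXiv:1912.09179.

\bibitem{CDJK} P.~Caputa, S.~Datta, Y.~Jiang and P.~Kraus, ``Geometrizing
$T\bar T$,'' arXiv:2011.04664.

\bibitem{DGM} S.~Dubovsky, V.~Gorbenko and M.~Mirbabayi, ``Asymptotic fragility,
near AdS$_2$ holography and $T\bar T$,'' arXiv:1706.06604.

\bibitem{Geng} H.~Geng et al., ``Jackiw-Teitelboim gravity from the Karch-Randall
braneworld,'' arXiv:2206.04695.

\bibitem{DAZ} F.~Deng, Y.-S.~An and Y.~Zhou, ``JT gravity from partial reduction
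and defect extremal surface,'' arXiv:2206.09609.

\bibitem{NSS} D.~Neuenfeld, A.~Svesko and W.~Sybesma, ``Liouville gravity at the
end of the world: Deformed defects in AdS/BCFT,'' arXiv:2404.07260.

\bibitem{AS} K.~Allameh and E.~Shaghoulian, ``Timelike Liouville theory and
AdS$_3$ gravity at finite cutoff,'' arXiv:2508.03236.

\bibitem{ADH} S.~K.~Asante, B.~Dittrich and F.~Hopfmueller, ``Holographic
formulation of 3D metric gravity with finite boundaries,'' arXiv:1905.10931.

\bibitem{CS1} N.~Callebaut and M.~Selle, ``Setting $T^2$ free for braneworld
holography,'' arXiv:2510.01099.

\bibitem{CS2} N.~Callebaut and M.~Selle, ``Brane effective actions and their
island rule from $T\bar T$ flows,'' arXiv:2608.30533.

\bibitem{CS3} N.~Callebaut and M.~Selle, ``On dynamical boundaries in 3D gravity
and holography,'' arXiv:2612.25059.

\bibitem{Fujiki} K.~Fujiki, M.~Kohara, J.~Kristiano, Y.~Suzuki and T.~Takayanagi,
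``Effective dynamics of inflationary end-of-the-world branes in AdS$_3$,''
arXiv:2609.11643.

\bibitem{Osborn} H.~Osborn, ``Weyl consistency conditions and a local
renormalization group equation for general renormalizable field theories,''
Nucl.\ Phys.\ B \textbf{363} (1991) 486.

\bibitem{Blocki} Z.~B\l ocki, ``On the Darboux equation,'' Univ.\ Iagel.\ Acta
Math.\ \textbf{39} (2001) 87.

\bibitem{Izmestiev} I.~Izmestiev, ``Infinitesimal rigidity of convex surfaces
through the second derivative of the Hilbert-Einstein functional II: Smooth
case,'' arXiv:1105.5067.

\bibitem{BH} J.~D.~Brown and M.~Henneaux, ``Central charges in the canonical
realization of asymptotic symmetries: An example from three-dimensional
gravity,'' Commun.\ Math.\ Phys.\ \textbf{104} (1986) 207.

\bibitem{BY} J.~D.~Brown and J.~W.~York, ``Quasilocal energy and conserved
charges derived from the gravitational action,'' gr-qc/9209012.

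\bibitem{BK} V.~Balasubramanian and P.~Kraus, ``A stress tensor for anti-de
Sitter gravity,'' hep-th/9902121.

\bibitem{SS} K.~Skenderis and S.~N.~Solodukhin, ``Quantum effective action from
the AdS/CFT correspondence,'' hep-th/9910023.

\bibitem{TK} K.~Takahashi and T.~Kobayashi, ``Generalized 2D dilaton gravity and
kinetic gravity braiding,'' arXiv:1812.08847.

\bibitem{Polyakov} A.~M.~Polyakov, ``Quantum geometry of bosonic strings,''
Phys.\ Lett.\ B \textbf{103} (1981) 207.

\bibitem{Chandra} A.~R.~Chandra, J.~de Boer, M.~Flory, M.~P.~Heller,
S.~H\"ortner and A.~Rolph, ``Spacetime as a quantum circuit,'' arXiv:2101.01185.

\bibitem{BCM} J.~D.~Brown, J.~Creighton and R.~B.~Mann, ``Temperature, energy and
heat capacity of asymptotically anti-de Sitter black holes,'' gr-qc/9405007.

\bibitem{CM} G.~Comp\`ere and D.~Marolf, ``Setting the boundary free in
AdS/CFT,'' arXiv:0805.1902.

\end{thebibliography}
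\end{document}
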